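# ON THE PERTURBATION SERIES FOR THE OHMIC LOSSES AT A METALLIC GRATING WITH SHARP EDGES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an s-polarized wave incident on a grating with rectangular grooves, with the Leontovich boundary condition on its surface. Dykhne and Kaganova found that two ways of calculating the ohmic losses of such a grating differ by about twenty percent. They concluded that first order perturbation theory in the impedance $\zeta$ is inapplicable, and they left open the construction of a regular one. We construct it to all orders, for an arbitrary step profile and without the long-wavelength assumption. Every diffraction amplitude expands in powers of $\zeta^{1/3}$, with no logarithms. Optimal truncation leaves an exponentially small error, and the Borel sum of the series is the exact amplitude. For grooves of finite depth the series diverges factorially whenever its $\zeta^{4/3}$ term, which we find explicitly, is nonzero. The two ways of calculating the losses agree in first order. For a grating of semi-infinite plates both leading terms are obtained in closed form, and a slowly converging modal sum is identified as a likely source of the reported discrepancy.

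## 1. INTRODUCTION

This paper concerns the expansion of the field above a good conductor in powers of its surface impedance when the surface has right-angled edges.

Let the metal occupy $y<f(x)$. Here $f$ is a non-constant step function of period $L$, with finitely many steps per period and $\max f=0$. Each jump of $f$ is a vertical wall. The wall has an *edge* at its top, where the vacuum angle is $3\pi/2$, and an *inner corner* at its foot. We also allow steps with $f=-\infty$, provided that the width of such a groove is less than $\pi/k$, where $k=\omega/c$. The plate grating of Dykhne and Kaganova [1] has $L=2b$, with $f=-\infty$ for $|x|<a$ and $f=0$ for $a<|x|<b$.

The electric field is directed along the grooves. The incident wave is $E_0e^{i\alpha x-i\beta y-i\omega t}$, with $\alpha^2+\beta^2=k^2$ and $\beta>0$. The walls have impedance $\zeta$ and the horizontal faces have impedance $\sigma\zeta$, where $\sigma\ge0$ is fixed. A homogeneous metal has $\sigma=1$, and [1] takes $\sigma=0$. We put

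$$E=-2i\beta E_0u,\qquad \varepsilon=i\zeta/k .$$

For the normal skin effect with penetration depth $\delta$, $\varepsilon=(1+i)\delta/2$. The Leontovich problem [2] is

$$(\Delta+k^2)u=0\quad (y>f),\qquad u=\mu\varepsilon\,\partial_\nu u\quad\text{on }\mathcal C. \tag{1}$$

Here $\mathcal C$ is one period of the contour and $\nu$ is the normal pointing into the vacuum. The weight $\mu$ equals $1$ on the walls and $\sigma$ on the horizontal faces. The field satisfies $u(x+L,y)=e^{i\alpha L}u(x,y)$. It belongs to $H^1(\Omega)$, where $\Omega$ is one period of the region $f<y<L$. Above the grating

$$u=e^{i\alpha x}\frac{\sin\beta y}{\beta}+\sum_n\ell_n\,e^{i\alpha_nx+i\beta_ny},\qquad \alpha_n=\alpha+\frac{2\pi n}{L}, \tag{2}$$

where $\beta_n=(k^2-\alpha_n^2)^{1/2}$ has nonnegative real and imaginary parts. The usual diffraction amplitudes are $-\delta_{n0}-2i\beta\ell_n$. When $\beta=0$, $\sin(\beta y)/\beta$ means $y$, so the static problem $k=0$ is included.

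At normal incidence with $kL<2\pi$, the power $Q_d$ absorbed per period and per unit length can be calculated in two ways:

$$Q_d\simeq\frac{c}{8\pi}\,{\rm Re}\,\zeta\int_{\mathcal C}\mu\,|{\bf H}_t^{(0)}|^2\,dl, \tag{3.a}$$

$$Q_d=\frac{cL}{8\pi}|E_0|^2(1-R). \tag{3.b}$$

In these formulas ${\bf H}_t^{(0)}$ is the magnetic field on the perfect conductor and $R$ is the reflection coefficient.

Dykhne and Kaganova [1] evaluated both expressions numerically for the plates. Their first order value of (3.b) agreed with the thin-plate formula of Vainshtein, Zhurav and Sukov [3], but their value of (3.a) differed from it by about twenty percent. They rejected the perturbation theory together with that formula. They did not attempt to build a valid expansion.

A single impedance wedge is exactly solvable [4, 5], and Williams [5] observed that an expansion of its field in integer powers is not uniformly valid. For eigenvalues in Lipschitz domains, the first order term was justified by Ognibene [6]. Expansions to every fixed order, with corner layers and in general with logarithms, were obtained by Costabel and Dauge [7] for a Robin–Neumann junction. Similar expansions for thin coatings are due to Caloz, Costabel, Dauge and Vial [8] and to Baudet [9]. A fractional edge term is also known for viscous boundary layers [10]. We know of no earlier result that controls the growth of such a corner expansion with its order, or that recovers the exact solution from it.

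Our method borrows two devices. The first is a differential operator that converts an impedance condition into a Dirichlet condition. It goes back to Lewy and Stoker [11], and Karal and Karp [12] used it for a single right-angled wedge. The second is Ovsyannikov's estimate in a scale of Banach spaces [13].

Fix any order $n$, propagating or evanescent, and write $\ell=\ell_n$. Let $u_0$ be the solution for $\varepsilon=0$. Let $\tilde u$ be the reciprocal solution for $\varepsilon=0$, which has the opposite quasi-periodicity and the incident term $e^{-i\alpha_nx}\sin(\beta_ny)/\beta_n$. At the $j$-th edge, with the polar angle $\theta$ measured from the wall, define $A_j$ and $\tilde A_j$ by

$$u_0\simeq A_jr^{2/3}\sin\tfrac{2\theta}3,\qquad \tilde u\simeq\tilde A_jr^{2/3}\sin\tfrac{2\theta}3 .$$

We prove the following statements.

**i.** There are coefficients $\ell^{(p)}$, determined recursively by problems for the perfect conductor, with this property. For each $\eta>0$ there are $\varepsilon_0$ and $C$ such that

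$$\Big|\ell(\varepsilon)-\sum_{p<N}\ell^{(p)}\varepsilon^{p/3}\Big|\le C^{N+1}\,\Gamma(1+N/3)\,|\varepsilon|^{N/3} \tag{4}$$

for all $N\ge0$, $0<|\varepsilon|<\varepsilon_0$ and $|\arg\varepsilon|\le\pi-\eta$. Taking $N\approx1/(eC^3|\varepsilon|)$ makes the error exponentially small in $1/|\varepsilon|$.

**ii.** The series is Borel summable to the exact amplitude. The function $B(\tau)=\sum_p\ell^{(p)}\tau^{p/3}/\Gamma(1+p/3)$ converges near zero and continues analytically to $|\arg\tau|<\pi/2$. It grows at most exponentially in closed subsectors. For $|\psi|<\pi/2$ and small $\varepsilon$ in a closed subsector of $|\arg\varepsilon-\psi|<\pi/2$,

$$\ell(\varepsilon)=\frac1\varepsilon\int_0^{\infty e^{i\psi}}e^{-\tau/\varepsilon}B(\tau)\,d\tau. \tag{5}$$

**iii.** The series begins with

$$\ell(\varepsilon)=\ell(0)+\frac{\varepsilon}{L}\int_{\mathcal C}\mu\,\partial_\nu u_0\,\partial_\nu\tilde u\,dl-\frac{\pi\kappa}{L}\,\varepsilon^{4/3}\sum_jA_j\tilde A_j+O(|\varepsilon|^2), \tag{6}$$

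where

$$\kappa=\frac{\Gamma(5/3)}{\Gamma(1/3)}\,\big(1-\sigma^{2/3}+\sigma^{4/3}\big). \tag{7}$$

In particular, (3.a) is exactly the first order term of (3.b).

**iv.** If all grooves have finite depth and $\sum_jA_j\tilde A_j\ne0$, the factorial in (4) cannot be improved:

$$\limsup_{p\to\infty}\big(|\ell^{(p)}|/\Gamma(1+p/3)\big)^{1/p}>0. \tag{8}$$

For every profile, the sum is nonzero when $n=0$, the incidence is normal and $kL$ is small.

**v.** For the plates at normal incidence, with $a/b$ fixed and $kb\ll1$,

$$Q_d=\frac{cb|E_0|^2k}{\pi}\,{\rm Im}\left\{\Big[\sigma+\frac1\pi\ln\frac{b+a}{b-a}\Big]\varepsilon-\pi\kappa\Big(\frac9{4\pi}\Big)^{2/3}\Big[\frac{a^2}{b(b^2-a^2)}\Big]^{1/3}\varepsilon^{4/3}+O\Big(\frac{|\varepsilon|^2}b\Big)\right\}. \tag{9}$$

Each of the two coefficients is accurate up to a real factor $1+O(kb)$.

Section 2 reduces the problem exactly to one for the perfect conductor. Section 3 derives the series and proves i, ii, (6) and (8). Section 4 treats the losses and the discrepancy found in [1], and Section 5 discusses the scope of the results. The solvability of (1) and the first order limit are established in the APPENDIX.

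## 2. CALCULATION OF THE FIELDS

We use two facts from the APPENDIX.

- For small $\varepsilon$ in $|\arg\varepsilon|\le\pi-\eta$, the solution $u$ exists, is unique, is holomorphic in $\varepsilon$, and satisfies $\|u\|_{H^1(\Omega)}\le C$.
- The problem for the perfect conductor is uniquely solvable. We denote by $G:L^2(\Omega)\to H^1(\Omega)$ the inverse of $\Delta+k^2$ with zero boundary values and outgoing behavior.

Choose $\rho>0$ so that $12\rho$ is less than $1/k$, every step width and every wall height. Let $D$ be the distance to the nearest wall. Take a smooth periodic function $\chi$ with bounded derivatives, which equals the value $\nu_x=\pm1$ on that wall for $D\le5\rho/2$ and vanishes for $D\ge7\rho/2$. Define

$$v=u-\sigma\varepsilon\,\partial_yu,\qquad W=v-\varepsilon\chi\,\partial_xv. \tag{10}$$

All horizontal faces look upward. Hence $v$ vanishes on them, and so does $\partial_xv$. On a wall $\partial_y$ is a tangential derivative, so $v$ inherits the condition $v=\varepsilon\nu_x\partial_xv$. Thus $W=0$ on every face. Since $v$ satisfies the Helmholtz equation,

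$$(\Delta+k^2)W=-\varepsilon Fv,\qquad Fv=2\nabla\chi\cdot\nabla\partial_xv+(\Delta\chi)\,\partial_xv. \tag{11}$$

The source is confined to $5\rho/2\le D\le7\rho/2$.

Differentiation makes $W$ singular at the edges, and we now determine how singular. Let

$$\mathcal J_s(r)=\Gamma(1+s)(2/k)^sJ_s(kr),$$

which is $r^s$ times an even entire function equal to $1$ at the origin. Consider a solution $\varphi$ of the Helmholtz equation in the sector $r<2\rho$ at an edge, which has finite energy and vanishes on both faces. We call such a field *regular*. It has the form

$$\varphi=\sum_{m\ge1}a_m\mathcal J_{2m/3}(r)\sin\tfrac{2m\theta}{3}. \tag{12}$$

For $s>0$ and complex $|r|\le2\rho$ we have $|\mathcal J_s(r)/r^s-1|<1/3$. Parseval's identity therefore gives $|a_m|\le C(3\rho/2)^{-2m/3}\|\varphi\|_{L^2}$. On each ray, $\varphi$ is thus a power series in $r^{2/3}$. This series converges for complex $|r|\le\rho$ and is bounded there by $C\|\varphi\|_{L^2}$.

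For $W$, the Fourier coefficient of $\sin(2m\theta/3)$ may also contain the solution of Bessel's equation that behaves as $r^{-2m/3}$. There are two cases.

If $\sigma=0$, then $W\in L^2$, which permits only $m=1$.

If $\sigma>0$, apply the local $H^2$ estimate for the Neumann problem to $u$ minus its mean value on an annulus of radius $r$. For fixed $\varepsilon$, it bounds $\|\nabla^2u\|_{L^2}$ there by $Cr^{-1}\|u\|_{H^1}$ on a slightly wider annulus. Summing over dyadic annuli gives $rW\in L^2$, which permits only $m=1,2$.

We put $M=1$ in the first case and $M=2$ in the second. At an inner corner the singular solutions behave as $r^{-2m}$, and the same argument excludes all of them. In an infinite groove, the local estimates along the walls show that the derivatives of $u$ are square integrable at large depth.

For $m\le M$, let $h_{jm}$ be the outgoing solution for the perfect conductor whose only singular term is $\mathcal J_{-2m/3}(r)\sin(2m\theta/3)$ at the $j$-th edge. It is obtained by cutting this term off and removing the resulting source with $G$. By uniqueness,

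$$W=W_0-\varepsilon GFv,\qquad W_0=(1+i\sigma\varepsilon\beta)\,u_0+\sum_j\sum_{m\le M}g_{jm}h_{jm}, \tag{13}$$

with some numbers $g_{jm}(\varepsilon)$. The factor multiplying $u_0$ comes from substituting (2) in (10). Let $\langle\varphi\rangle$ denote the $n$-th amplitude of a field $\varphi$ in the representation (2). The same substitution gives

$$\langle W\rangle=(1-i\sigma\varepsilon\beta_n)\,\ell-\sigma\varepsilon\,\delta_{n0}. \tag{14}$$

We need $M$ equations at each edge to fix the $g_{jm}$. Place the origin at the edge and, reflecting $x$ if necessary, let the metal occupy $x<0$, $y<0$. For $0<t_0<\rho$ define

$$\Lambda_{j1}[\varphi]=\frac1\varepsilon\int_0^{t_0}e^{-t/\varepsilon}\varphi\big|_{r=t,\ \theta=\pi/2}\,dt,\qquad \Lambda_{j2}[\varphi]=\frac1{\sigma\varepsilon}\int_0^{t_0}e^{-t/\sigma\varepsilon}\varphi\big|_{r=t,\ \theta=\pi}\,dt. \tag{15}$$

A term $t^{-4/3}$ is integrated in the sense of Hadamard's finite part. The second functional is used only when $\sigma>0$.

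On a line $y={\rm const}>0$ near the edge,

$$\partial_x(e^{-x/\varepsilon}v)=-\varepsilon^{-1}e^{-x/\varepsilon}W .$$

Integrate over $|x|<t_0$ and let $y\to0$. Both $v$ and $W$ tend to zero for $x<0$. Apart from a multiple of $r^{-4/3}\sin(4\theta/3)$, the field $W$ is $O(r^{-2/3})$, so dominated convergence applies to it. For the remaining term we use

$$r^{-4/3}\sin\tfrac{4\theta}3=\partial_x\big(-3r^{-1/3}\cos\tfrac\theta3\big)=\partial_y\big(3r^{-1/3}\sin\tfrac\theta3\big).$$

The first primitive vanishes on the top face, so one integration by parts produces exactly the finite part. The second primitive vanishes on the wall. It gives the same conclusion on vertical lines, where $W=(1-\sigma\varepsilon\partial_y)v'$ with $v'=u-\varepsilon\partial_xu$. We obtain the exact relations

$$\Lambda_{j1}[W]=-e^{-t_0/\varepsilon}\,v(t_0,0),\qquad \Lambda_{j2}[W]=-e^{-t_0/\sigma\varepsilon}\,v'(0,t_0). \tag{16}$$

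These relations also hold for complex $t_0$. The disc of radius $\rho/2$ centered at $(\rho/2,0)$ lies in the vacuum. Expanding $v$ in cylindrical waves about its center shows that $v(t,0)$ is holomorphic for $|t-\rho/2|<\rho/2$. On compact subsets it is bounded by $C\|v\|_{L^2}\le C$. The same is true of $v'(0,t)$. The left-hand sides of (16) are analytic in $t_0$ by (12).

We may therefore take $t_0=|t_0|e^{i\psi}$ with any $|\psi|<\pi/2$ and $|t_0|<\rho\cos\psi$. The right-hand sides of (16) are then exponentially small in closed subsectors of

$$S_\psi=\{\,|\arg\varepsilon-\psi|<\pi/2\,\}.$$

## 3. THE RESULT OF THE PERTURBATION THEORY TO ALL ORDERS

First we eliminate $v$ from (13). For $0\le s\le1$, let $\Pi_s$ be the part of $\Omega$ where $|D-3\rho|<(1+s)\rho$. These sets contain the support of $Fv$, and they touch the metal only along horizontal faces. Let $X_s$ be the space of solutions of the Helmholtz equation in $\Pi_s$ that vanish on those faces. Its norm $\|\cdot\|_s$ is that of $L^2(\Pi_s)$.

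Let $s<s'$ and $\varphi\in X_{s'}$. Multiply the equation by $\bar\varphi$ and by the square of a cutoff equal to $1$ on $\Pi_s$ and to $0$ outside $\Pi_{s'}$. Integration gives Caccioppoli's inequality

$$\|\nabla\varphi\|_s\le \frac{C}{s'-s}\|\varphi\|_{s'} .$$

The derivative $\partial_x\varphi$ is again a solution vanishing on the horizontal faces. Two applications of the inequality show that $F:X_0\to L^2(\Omega)$ is bounded.

Define $K=\chi\partial_x-GF$. Since $(\Delta+k^2)(\chi\partial_x\varphi)=F\varphi$, this operator maps $X_{s'}$ into $X_s$, and

$$\|K\varphi\|_s\le\frac{C_0}{s'-s}\,\|\varphi\|_{s'}. \tag{17}$$

Dividing $[0,1]$ into $p$ equal parts, we get

$$\|K^p\|_{X_1\to X_0}\le(C_0p)^p\le(eC_0)^p\,p!\,.$$

Hence $e^{tK}=\sum_p t^pK^p/p!$ converges as an operator from $X_1$ to $X_0$ for $|t|<1/(eC_0)$. We choose $t_0$ in this disc as well.

By (10) and (13), $v=W_0+\varepsilon Kv$ on $\Pi_1$. Consequently

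$$\frac{d}{dt}\big(e^{-t/\varepsilon}e^{tK}v\big)=-\varepsilon^{-1}e^{-t/\varepsilon}e^{tK}W_0 .$$

Write $\mathcal L[\varphi]=\varepsilon^{-1}\int_0^{t_0}e^{-t/\varepsilon}\varphi(t)\,dt$. Integration gives the exact identity

$$v=\mathcal L[e^{tK}W_0]+e^{-t_0/\varepsilon}e^{t_0K}v\quad\text{in }X_0. \tag{18}$$

The last term is exponentially small, because $\|v\|_1\le C$. For $\varphi=u_0$ and $\varphi=h_{jm}$ put

$$\varphi^\varepsilon=\varphi-\varepsilon GF\mathcal L[e^{tK}\varphi]. \tag{19}$$

Then (13) becomes

$$W=(1+i\sigma\varepsilon\beta)\,u_0^\varepsilon+\sum_{j,m}g_{jm}h_{jm}^\varepsilon+\mathcal R. \tag{20}$$

The remainder $\mathcal R=-\varepsilon e^{-t_0/\varepsilon}GFe^{t_0K}v$ is holomorphic in $\varepsilon$, exponentially small in $H^1(\Omega)$, and regular at the edges.

Let $\mathcal G$ be the class of holomorphic functions of small $\varepsilon\in S_\psi$, with values in a Banach space, that satisfy an estimate of the form (4) in each closed subsector. We use the following standard properties of Gevrey asymptotics [14, Ch. 4], taken in the variable $\varepsilon^{1/3}$.

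(a) The class $\mathcal G$ is closed under sums, bounded bilinear products, and inversion of matrices with an invertible constant term. The series obey the corresponding formal operations.

(b) If $\varphi(t)=\sum_p\varphi_pt^{p/3}$ converges for $|t|<t_1$, where $t_1>|t_0|$, then $\mathcal L[\varphi]\in\mathcal G$. Its series is $\sum_p\Gamma(1+p/3)\varphi_p\varepsilon^{p/3}$.

(c) An exponentially small holomorphic function belongs to $\mathcal G$, and its series is zero.

By (b), $\varphi^\varepsilon-\varphi\in\mathcal G$, with the series $-\sum_{p\ge0}\varepsilon^{p+1}GFK^p\varphi$. This difference is regular at the edges. By (12) and (b), each $\Lambda_{ji}$ belongs to $\mathcal G$ as a function with values in the dual of the space of regular fields. For the two singular powers $s=-2/3$ and $s=-4/3$, $\mathcal L[t^s]$ equals $\Gamma(1+s)\varepsilon^s$ up to an exponentially small term. It follows from (a) that

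$$\Lambda_{ji}[u_0^\varepsilon]\in\mathcal G,\qquad \varepsilon^{2m/3}\Lambda_{ji}[h^\varepsilon_{j'm}]\in\mathcal G .$$

Now substitute (20) in (16), and take as unknowns

$$\gamma_{jm}=\Gamma(1-2m/3)\,\varepsilon^{-2m/3}g_{jm}.$$

We obtain a finite linear system whose matrix and right-hand side belong to $\mathcal G$. On the ray $\theta=\pi/2$ both $\sin(2\theta/3)$ and $\sin(4\theta/3)$ equal $\sqrt3/2$. On the ray $\theta=\pi$ they equal $\sqrt3/2$ and $-\sqrt3/2$. The regular part of $h^\varepsilon_{j'm}$ contributes $O(\varepsilon^{2/3})$ to $\Lambda_{ji}$. Thus, up to $O(\varepsilon^{4/3})$ in the matrix and in the right-hand side, the system splits into the blocks

$$\begin{aligned}\gamma_{j1}+\gamma_{j2}&=-\Gamma(5/3)\,A_j\,\varepsilon^{2/3},\\ \sigma^{-2/3}\gamma_{j1}-\sigma^{-4/3}\gamma_{j2}&=-\Gamma(5/3)\,A_j\,(\sigma\varepsilon)^{2/3}.\end{aligned} \tag{21}$$

For $\sigma=0$ the second equation and the unknown $\gamma_{j2}$ are absent. The blocks are invertible, so $\gamma_{jm}\in\mathcal G$. Equations (20) and (14) then give $\ell\in\mathcal G$.

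This argument also supplies the recursion for the $\ell^{(p)}$. One replaces $\mathcal L[e^{tK}\varphi]$ by $\sum_p\varepsilon^pK^p\varphi$ and $\mathcal L[t^s]$ by $\Gamma(1+s)\varepsilon^s$. One then solves $\Lambda_{ji}[W]=0$ in formal series. The result does not depend on $\psi$ or $t_0$. Three closed subsectors of suitable $S_\psi$ cover $|\arg\varepsilon|\le\pi-\eta$, which proves statement i.

Watson's theorem says that a holomorphic function with a Gevrey expansion in a sector of opening greater than $\pi$ is the Borel sum of that expansion. The sum may be taken in each direction $\psi$ for which the closure of $S_\psi$ lies inside the sector [14, Chs. 5, 6]. Our sector is $|\arg\varepsilon|<\pi$, so statement ii follows.

We turn to the first coefficients. Solving (21), and using $(1+\sigma^2)/(1+\sigma^{2/3})=1-\sigma^{2/3}+\sigma^{4/3}$, we find

$$g_{j1}=-\kappa A_j\,\varepsilon^{4/3}+O(\varepsilon^2),\qquad g_{j2}=O(\varepsilon^2). \tag{22}$$

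Apply Green's formula to $h_{j1}$ and $\tilde u$ in $\Omega$, with a small sector at the $j$-th edge removed. The line $y=L$ contributes $-L\langle h_{j1}\rangle$. The small arc contributes $\frac43\cdot\frac{3\pi}4\tilde A_j=\pi\tilde A_j$ in the limit. Hence $\langle h_{j1}\rangle=\pi\tilde A_j/L$.

The series of $u_0^\varepsilon$ contains only integer powers. Equations (14), (20) and (22) therefore give $\ell^{(1)}=\ell^{(2)}=\ell^{(5)}=0$, together with the $\varepsilon^{4/3}$ term of (6). The coefficient of $\varepsilon$ is identified in Eq. (A.5). This proves (6).

### 3.1. Factorial divergence of the series

Let all grooves have finite depth, and put $z=1/\varepsilon$. We first show that $\ell$ is a ratio of two entire functions of exponential type in $z$.

The variational problem (A.1) is affine in $z$. Fix a large $z_0>0$ and put $w=z-z_0$. The boundary values of $u$ then satisfy $(1+wT)u=u|_{z=z_0}$. The operator $T$ is composed of multiplication by $1/\mu$, the adjoint of the trace, the solution operator at $z_0$, and the trace. The trace from $H^1(\Omega)$ to $L^2(\mathcal C)$ has singular values $O(p^{-1/2})$. Hence $s_p(T^2)=O(p^{-2})$.

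Let $\Phi(z)=\det(1-w^2T^2)$. Both $|\Phi|$ and $\|\Phi\,(1-w^2T^2)^{-1}\|$ are at most

$$\prod_p\big(1+|w|^2s_p(T^2)\big)\le e^{C|w|}$$

(see [15, Ch. V]). Since $(1+wT)^{-1}=(1-wT)(1-w^2T^2)^{-1}$, the functions $\Phi$ and $\Phi\ell$ are entire, of exponential type at most some $C_1$. Also $\Phi(z_0)=1$.

Suppose that (8) is false, so that $B$ is an entire function of $\tau^{1/3}$. For $t_1>0$ set

$$\ell_*(\varepsilon)=\frac1\varepsilon\int_0^{t_1e^{i\pi}}e^{-\tau/\varepsilon}B(\tau)\,d\tau .$$

In the sector $|\arg\varepsilon-\pi|\le\pi/3$ this function is bounded and has the asymptotic series $\sum_p\ell^{(p)}\varepsilon^{p/3}$.

On the ray $\arg\varepsilon=3\pi/4$, use (5) with $\psi=3\pi/8$. Deform the path for $\ell_*$ into a segment of the direction $\psi$ and an arc of $|\tau|=t_1$. This gives

$$\ell-\ell_*=O\big(|z|\,e^{-t_1|z|\cos(3\pi/8)}\big).$$

The indicator of $\Phi\cdot(\ell-\ell_*)$, that is, its exponential growth rate along a ray, is therefore at most $C_1-t_1\cos(3\pi/8)$ on this ray. It is at most $C_1$ on the ray $\arg\varepsilon=4\pi/3$.

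The indicator is trigonometrically convex [16]. Its value on the intermediate ray $\arg\varepsilon=5\pi/4$ thus tends to $-\infty$ as $t_1\to\infty$. The indicator of $\Phi$ on that ray is finite and does not depend on $t_1$. For large $t_1$, it follows that $\ell-\ell_*$ is exponentially small along a sequence $\varepsilon\to0$ on that ray.

But $\ell$ is single-valued, and (4) applies on the same ray with $\arg\varepsilon=-3\pi/4$. Hence

$$\ell-\ell_*=\ell^{(4)}\big(e^{-i\pi}-e^{5\pi i/3}\big)|\varepsilon|^{4/3}+O(|\varepsilon|^2).$$

This forces $\ell^{(4)}=0$, contrary to the assumption, and proves (8).

Finally, let $\alpha=0$ and $n=0$, so that $\tilde A_j=A_j$. As $k\to0$, the field $u_0$ tends to the static solution $U$ (see the APPENDIX). The maximum principle gives $U>0$. Its Fourier coefficient against the positive function $\sin(2\theta/3)$ is then positive, so $A_j>0$ in the limit. This completes the proof of iv.

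## 4. CALCULATION OF OHMIC LOSSES

Let the incidence be normal, with $kL<2\pi$, and take $n=0$. Then $\tilde u=u_0$, and the reflection amplitude is $r_\varepsilon=-1-2ik\ell(\varepsilon)$.

For the perfect conductor $|r_0|=1$. The function $\bar u_0$ is also a solution, and uniqueness gives $u_0=-r_0\bar u_0$. Consequently $(\partial_\nu u_0)^2=-r_0|\partial_\nu u_0|^2$ and $A_j^2=-r_0|A_j|^2$. Substituting (6) in $1-R=1-|r_\varepsilon|^2$, we obtain from (3.b)

$$Q_d=\frac{ck|E_0|^2}{2\pi}\,{\rm Im}\Big\{\varepsilon\int_{\mathcal C}\mu|\partial_\nu u_0|^2dl-\pi\kappa\,\varepsilon^{4/3}\sum_j|A_j|^2+O(|\varepsilon|^2)\Big\}. \tag{23}$$

Since $k\,{\rm Im}\,\varepsilon={\rm Re}\,\zeta$ and $|{\bf H}_t^{(0)}|=2|E_0||\partial_\nu u_0|$, the first term is precisely (3.a). This completes the proof of iii.

For the plates with $kb\ll1$ we may replace $u_0$ by $U$. The APPENDIX shows that this changes the coefficients by $O(kb)$, and that the remainder in (23) is uniform in $k$.

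The field $U$ is given by a standard Schwarz–Christoffel map. Put $\xi=a/b$. Map the half-strip $0<{\rm Re}\,w<b$, ${\rm Im}\,w>0$ onto the half-period $0<x<b$ by

$$\frac{d(x+iy)}{dw}=\frac{\sqrt{s^2-\xi^2}}{s},\qquad s=\sin\frac{\pi w}{2b}. \tag{24}$$

The sides of the half-strip go to the symmetry lines $x=0$ and $x=b$. The interval $0<s<\xi$ goes to the wall, and $\xi<s<1$ goes to the top face. The residue at $w=0$ gives the half-width $b\xi=a$ of the groove. Thus $U={\rm Im}\,w$, and

$$\int_{\rm wall}|\partial_\nu U|^2dl=\frac{2b}\pi\int_0^\xi\frac{s\,ds}{\sqrt{(\xi^2-s^2)(1-s^2)}}=\frac b\pi\ln\frac{b+a}{b-a}. \tag{25.a}$$

Over half of the top face,

$$\int|\partial_\nu U|^2dl=\frac{2b}\pi\int_\xi^1\frac{s\,ds}{\sqrt{(s^2-\xi^2)(1-s^2)}}=b. \tag{25.b}$$

Near the preimage $w_e$ of the edge, the square of the derivative (24) is $\pi\sqrt{1-\xi^2}\,(w-w_e)/a$ to leading order. Integration gives the same intensity at both edges:

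$$A=\Big(\frac{9a}{4\pi\sqrt{1-\xi^2}}\Big)^{1/3}. \tag{26}$$

A period contains two walls, two half-tops and two edges. Substituting (25) and (26) in (23) yields (9).

For $\sigma=0$ and for $\sigma=1$ the factor $\pi\kappa(9/4\pi)^{2/3}$ is about $0.847$. The edge term decreases slowly with $\delta$. For the normal skin effect with $\sigma=0$ and $a=b/2$, it lowers the first order losses by the fraction $1.83\,(\delta/b)^{1/3}$. This is $18\%$ at $\delta/b=10^{-3}$.

### 4.1. The discrepancy between the two calculations

For $\sigma=0$ and $kb\to0$, the common first order value of (3.a) and (3.b) is

$$Q_d=\frac{cb|E_0|^2}{\pi^2}\,{\rm Re}\,\zeta\,\ln\frac{b+a}{b-a}. \tag{27}$$

For thin plates the logarithm becomes $\ln[2a/(b-a)]$. This is the formula of Vainshtein, Zhurav and Sukov, as quoted in [1, Eq. (26)]. Their formula is therefore correct, and it is the numerical value of (3.a) in [1] that must be in error.

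In [1] the integral (3.a) is evaluated as a double modal sum. On the wall, $\partial_\nu U=\sum_{l\ge1}c_le^{(2l-1)\pi y/2a}$, so that

$$\int_{\rm wall}|\partial_\nu U|^2dl=\frac a\pi\sum_{l,m\ge1}\frac{c_lc_m}{l+m-1}. \tag{28}$$

The number $c_l$ is $(2l-1)\pi/2a$ times a Fourier sine coefficient of $U(a-t,0)$. This function behaves as $(\sqrt3/2)At^{2/3}$ at $t=0$. The endpoint asymptotics of Fourier integrals gives

$$c_l\simeq c_*l^{-2/3},\qquad c_*=\frac{2A(\pi/a)^{1/3}}{3\,\Gamma(1/3)} .$$

The terms of the double sum with $\max(l,m)>N$ therefore add up asymptotically to

$$6c_*^2N^{-1/3}\int_0^1\frac{t^{-2/3}dt}{1+t}=6c_*^2\Big(\ln2+\frac\pi{\sqrt3}\Big)N^{-1/3}.$$

Keeping $N$ modes underestimates the losses by a fraction asymptotic to

$$\frac{1.60\;\xi\,(1-\xi^2)^{-1/3}}{\ln[(1+\xi)/(1-\xi)]}\;N^{-1/3}. \tag{29}$$

The prefactor is about $0.80$ for small $\xi$ and at $\xi=0.5$, and about $0.85$ at $\xi=0.9$. Some sixty to eighty modes thus leave a deficit near twenty percent, almost independently of $a/b$. The number of modes is not reported in [1], so we offer this as a likely explanation only. The equality of the two first order results does not depend on it.

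## 5. CONCLUSIONS

For gratings with rectangular grooves, perturbation theory in the impedance is valid to all orders, provided that its parameter is taken to be $\zeta^{1/3}$. The first order term is the usual surface integral. An expansion in integer powers fails only at the next step, where the edges contribute a term of order $\zeta^{4/3}$.

The series determines all Rayleigh amplitudes exactly through its Borel sum, including the evanescent ones that form the near field. The sector $|\arg\varepsilon|<\pi$ covers every passive impedance except a purely capacitive one.

All these statements concern the Leontovich problem (1), which is the problem posed in [1]. For a bulk metal with a perfectly sharp edge, the Leontovich condition is itself inaccurate within a distance $\delta$ of the edge. We do not claim that the constant (7) carries over to that case.

Factorial divergence is proved here only for grooves of finite depth. Statements i–iii hold for infinite grooves as well. Profiles with overhangs or with other edge angles, and the p-polarization, are not treated.

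## 6. APPENDIX

Here we prove the solvability statements used in Section 2 and identify the first order term.

Let $V$ consist of the quasi-periodic functions in $H^1(\Omega)$ that vanish where $\mu=0$. Let $\hat\varphi_n$ be the Fourier coefficients of $\varphi$ on $y=L$. The problem (1), (2) is equivalent to

$$\mathfrak a_\varepsilon(u,\varphi):=\mathfrak a(u,\varphi)+\frac1\varepsilon\int_{\mu>0}\frac{u\bar\varphi}{\mu}\,dl=Le^{-i\beta L}\,\overline{\hat\varphi_0}\qquad(\varphi\in V), \tag{A.1}$$

where

$$\mathfrak a(u,\varphi)=\int_\Omega(\nabla u\cdot\nabla\bar\varphi-k^2u\bar\varphi)-iL\sum_n\beta_n\hat u_n\overline{\hat\varphi_n}.$$

For the perfect conductor, the functions vanish on all of $\mathcal C$ and the boundary integral is absent.

**Uniqueness for the perfect conductor.** We use the classical Rellich argument (compare [17]). Let $Z$ solve the homogeneous problem. The imaginary part of $\mathfrak a(Z,Z)=0$ gives $\hat Z_n=0$ whenever $\beta_n>0$.

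Integrate $2\,{\rm Re}\,[\partial_y\bar Z\,(\Delta+k^2)Z]=0$ over $\Omega$. The edges contribute nothing, since $|\nabla Z|^2=O(r^{-2/3})$. Nor do the ends of infinite grooves, where $Z$ decays exponentially. The result is

$$\int_{\mathcal C}\nu_y|\partial_\nu Z|^2dl=L\sum_n(|\beta_n|^2+\beta_n^2)|\hat Z_n|^2=0 .$$

Thus $Z$ has zero Cauchy data on a horizontal face, and $Z=0$.

**The uniform estimate.** Put

$$\|Z\|_\varepsilon^2=\|Z\|^2_{H^1(\Omega)}+|\varepsilon|^{-1}\|Z\|^2_{L^2(\mathcal C)},$$

and let $\vartheta=\arg\varepsilon$ with $|\vartheta|\le\pi-\eta$. Consider ${\rm Re}\,[e^{i\vartheta/2}\mathfrak a_\varepsilon(Z,Z)]$. The volume term, the evanescent orders and the boundary term all acquire the same factor $\cos(\vartheta/2)>0$. The finitely many propagating orders are bounded by an arbitrarily small multiple of $\|\nabla Z\|^2$, plus a multiple of the squared $L^2$ norm of $Z$ on a bounded set.

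In an infinite groove choose $k'>k$ below the cutoff. On each cross-section,

$$k'^2\int|Z|^2dx\le\int|\partial_xZ|^2dx+C\sum_{\rm ends}|Z|^2 .$$

For small $\varepsilon$ the last term is absorbed by the boundary integral. We obtain

$$\|Z\|_\varepsilon^2\le C\big(|\mathfrak a_\varepsilon(Z,Z)|+\|Z\|^2_{L^2(\Omega')}\big), \tag{A.2}$$

where $\Omega'$ is a fixed bounded part of $\Omega$. The same computation shows that the form is coercive up to a compact term, both for small $\varepsilon$ and for the perfect conductor. The Fredholm alternative now gives the existence of $u_0$, $\tilde u$ and $G$.

For all sufficiently small $\varepsilon$ in the sector we claim that

$$\|Z\|_\varepsilon\le C\sup_{\varphi\in V}\frac{|\mathfrak a_\varepsilon(Z,\varphi)|}{\|\varphi\|_\varepsilon}. \tag{A.3}$$

Otherwise there would be $\varepsilon_i\to0$ and $Z_i$ of unit norm for which the supremum tends to zero. A weak limit of the $Z_i$ vanishes on $\mathcal C$ and solves the homogeneous problem, so it is zero. By compactness $Z_i\to0$ in $L^2(\Omega')$, which contradicts (A.2).

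The estimate (A.3) gives unique solvability and $\|u\|_{H^1}\le C$. The solution is holomorphic in $\varepsilon$ because the form is.

**The first order term.** The function $\partial_\nu u_0$ belongs to $L^2(\mathcal C)$, since it is $O(r^{-1/3})$ at the edges and decays in infinite grooves. The difference $Z=u-u_0$ satisfies

$$\mathfrak a_\varepsilon(Z,\varphi)=\int_{\mathcal C}\partial_\nu u_0\,\bar\varphi\,dl. \tag{A.4}$$

By (A.3), $\|Z\|_\varepsilon\le C|\varepsilon|^{1/2}$. Hence $Z\to0$ in $H^1$, and $Z/\varepsilon$ is bounded in $L^2(\mathcal C)$. Passing to the limit in (A.4) and using the density of traces, we see that $Z/\varepsilon\to\mu\,\partial_\nu u_0$ weakly in $L^2(\mathcal C)$.

Green's formula for $Z$ and $\tilde u$ gives $L\langle Z\rangle=\int_{\mathcal C}Z\,\partial_\nu\tilde u\,dl$. Therefore

$$\lim_{\varepsilon\to0}\frac{\ell(\varepsilon)-\ell(0)}{\varepsilon}=\frac1L\int_{\mathcal C}\mu\,\partial_\nu u_0\,\partial_\nu\tilde u\,dl. \tag{A.5}$$

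**The limit $k\to0$.** For $\alpha=0$ and small $k\ge0$, the form $\mathfrak a$ and the right-hand side of (A.1) are Lipschitz in $k$. The compactness argument remains valid if $k$ varies along the sequence. The constant in (A.3) and the norm of $G$ are thus uniform down to $k=0$, and so are the constants of Sections 2 and 3 that enter (4).

Moreover, $u_0=U+O(kL)$ in $H^1(\Omega)$. The expansion (12) and the local estimates on the faces give the same accuracy for the $A_j$, and for $\partial_\nu u_0$ in $L^2(\mathcal C)$.
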